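\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Tagged particles in Gaussian Vlasov fields:\\ a short derivation of the friction and diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give one short proof of the theorems of Nota, Vel\'azquez and Winter on a tagged particle in the Gaussian approximation of a Rayleigh gas or of an interacting particle system. It covers potentials of finite range, Coulombian potentials and grazing collisions. Friction and diffusion are both expressed through the solution of one scalar Volterra equation. Poisson's formula bounds this solution uniformly in the wave number. The kinetic limits, including the Coulombian logarithm, then follow by dominated convergence. The velocity distribution need not be analytic, and the Langmuir modes need not be located.
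\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the kinetic limit of a tagged particle $(X,V)$ in a homogeneous gas of scatterers $(X_j,V_j)$, governed by $\dot X=V$, $\dot X_j=V_j$ and
\begin{equation}\label{Newton}
\frac{dV}{d\tau}=-\sum_j\nabla\Phi_\eps(X-X_j),\qquad
\frac{dV_j}{d\tau}=-\nabla\Phi_\eps(X_j-X)-\iota\sum_{l\ne j}\nabla\Phi_\eps(X_j-X_l).
\end{equation}
Here $\iota=0$ for a Rayleigh gas and $\iota=1$ for an interacting particle system. Nota, Vel\'azquez and Winter \cite{NVW} replace the scatterers by a mean density plus a linearly evolving Gaussian fluctuation, and evaluate the force along a straight trajectory. Their main result is that, on the kinetic time scale, this force becomes a constant friction plus a white noise, with Landau or Balescu--Lenard coefficients. It is stated for three classes of potentials in \cite[Theorems 4.2, 4.6 and 4.9]{NVW}, and we prove all three statements. The passage from \eqref{Newton} to the Gaussian model is formal in \cite{NVW} and is not part of these theorems.

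The proofs in \cite{NVW} treat the regimes one at a time. In the interacting case they construct the fundamental solution of the linearized Vlasov equation, continue its Laplace transform analytically, and evaluate single and double contour integrals by residues. For Coulombian potentials the dielectric function has zeros arbitrarily close to the imaginary axis, the Langmuir modes. The estimate of their contribution is only indicated there.

We use two observations instead. First, in each Fourier mode, the mean force and the covariance of the velocity are explicit in terms of the solution of
\[
\psi+\lambda K*\psi=1 .
\]
The kernel $K$ depends only on the direction of the wave vector, and the potential enters only through the real number $\lambda$. Second, if the medium is stable for every $\lambda\ge0$, then the Laplace transform of $K$ omits the negative axis. Its square root therefore has nonnegative real part, and Poisson's formula turns this into a bound on $\psi$ which is uniform in $\lambda$. Each regime is then an application of dominated convergence.

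The printed statements of \cite{NVW} need some corrections, which are listed in Remarks \ref{rem:hyp}, \ref{rem:norm} and \ref{rem:coul}. Most concern normalizations, and two concern stability. For potentials of finite range the printed decay hypothesis is never satisfied, and we assume less than what the proof in \cite{NVW} uses. For Coulombian potentials we state a nondegeneracy condition which is used tacitly there, and we show that the theorem is false without it.

Section \ref{sec:frame} describes the model. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Appendix \ref{app} contains examples on the stability condition and is not used in the proofs.

\section{Mathematical framework}\label{sec:frame}

\subsection{Velocity distributions and potentials}

We fix the velocity $v\in\R^3$ of the tagged particle and a distribution $0\le g\in W^{3,1}(\R^3)$ with $n=\int g>0$. (In \cite{NVW}, $g$ is treated as smooth, and analyticity is required in the interacting case.) For $\eta\in S^2$ put
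\[
h_\eta(u)=\int_{\eta\cdot(w-v)=u}g\,dS(w),\qquad
\gamma_\eta(s)=\int_{\R} e^{-isu}h_\eta(u)\,du=\int_{\R^3}e^{-is\eta\cdot(w-v)}g(w)\,dw,
\]
\[
K_\eta(s)=s\gamma_\eta(s),\qquad \chi_\eta(z)=\int_0^\infty e^{-zs}K_\eta(s)\,ds\quad(\Re z\ge0).
\]
Then $|\gamma_\eta(s)|\le C(1+|s|)^{-3}$ and $\gamma_\eta(-s)=\overline{\gamma_\eta(s)}$. Fourier inversion gives
\begin{equation}\label{inversion}
\int_\R\gamma_\eta=2\Re\int_0^\infty\gamma_\eta=2\pi h_\eta(0),\qquad \Im\chi_\eta(0)=-\pi h_\eta'(0).
\end{equation}
Wave vectors are always written $k=r\eta$ with $r=|k|$. Thus
\begin{equation}\label{deltas}
\int\delta(k\cdot(v-w))\,g(w)\,dw=\frac{h_\eta(0)}r,\qquad
\int\delta(k\cdot(v-w))\,k\cdot\nabla g(w)\,dw=h'_\eta(0).
\end{equation}

The potential $\Phi\in C^1(\R^3)$ is radial and satisfies, for some $\nu\in(0,1)$,
\begin{equation}\label{pot}
|(s\Phi(s))'|\le C(1+s)^{-1-\nu}.
\end{equation}
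We set $A=\lim_{s\to\infty}s\Phi(s)$. The case $A=0$ contains all potentials with $|\Phi|+s|\Phi'|=O(s^{-1-\nu})$, and so the finite range and grazing potentials of \cite{NVW}. The case $A>0$ contains their Coulombian potentials.

Let $\hat\Phi$ be the unitary Fourier transform. The formula for radial transforms and one integration by parts (with a factor $e^{-\varrho s}$, $\varrho\downarrow0$) give
\[
(2\pi)^{3/2}\hat\Phi(k)=\frac{4\pi P(r)}{r^2},\qquad P(r)=\int_0^\infty(s\Phi(s))'\cos(rs)\,ds .
\]
By \eqref{pot}, $P$ is bounded, continuous and square integrable, and $P(r)=A+O(r^\nu)$. Hence the measure
\begin{equation}\label{mu}
d\mu=|k|\,|\hat\Phi(k)|^2\,dk=\frac2\pi P(r)^2\,\frac{dr}r\,d\eta
\end{equation}
is finite on $\{r\ge1\}$, and it is finite on all of $\R^3$ if $A=0$.

\subsection{The Gaussian model}

Let $N$ be the centered Gaussian field with covariance $g(w)\delta(y-y')\delta(w-w')$, and write $\rho=\int\zeta\,dw$. The model is
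\begin{equation}\label{model}
\begin{aligned}
(\partial_{\tilde t}+w\cdot\nabla_y)\zeta&=\big[\theta\nabla\Phi(y-v\tilde t)+\sigma\nabla\Phi*\rho\big]\cdot\nabla g(w),&\quad\zeta|_{\tilde t=0}&=N,\\
\frac{dV}{d\tilde t}&=-\theta\,(\nabla\Phi*\rho)(v\tilde t,\tilde t),& V(0)&=v .
\end{aligned}
\end{equation}
It is understood in the mild sense, see \eqref{Volterra}. Suppose that $\Phi_\eps(X)=\alpha\Phi(X/\ell)$ in \eqref{Newton}. The linearization of \cite[Section 5]{NVW}, with $X=\ell y$, $\tau=\ell\tilde t$ and particle density $g+\ell^{-3/2}\zeta$, gives \eqref{model} with
\begin{equation}\label{param}
\theta=\alpha\ell^{3/2},\qquad \sigma=\iota\,\alpha\ell^3 .
\end{equation}
The Coulombian and grazing models are written in \cite{NVW} with another unit of length $L_\eps$. This makes no difference, since $L^{3/2}N(Ly,w)$ has the law of $N$ for every $L>0$. For two independent species with charges $\pm1$, subtracting their equations gives \eqref{model} for $\zeta=\zeta^+-\zeta^-$ and $g=g^++g^-$.

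\subsection{Stability of the medium}

Set $\lambda(k)=\sigma(2\pi)^{3/2}\hat\Phi(k)=4\pi\sigma P(r)/r^2$. The dielectric function is
\begin{equation}\label{diel}
\Delta_\sigma(k,z)=1-\lambda(k)\int\frac{ik\cdot\nabla g(w)}{z+ik\cdot w}\,dw=1+\lambda(k)\,\chi_\eta\Big(\frac{z+ik\cdot v}{r}\Big).
\end{equation}
Let $I_\sigma$ be the closure of $\{\lambda(k):k\neq0\}$. It is an interval containing $0$, and $I_{\sigma'}\subset I_\sigma$ for $0\le\sigma'\le\sigma$.

\begin{definition}\label{def:stable}
The medium is \emph{stable at coupling $\sigma$} if
\begin{itemize}
\item[(a)] $1+\lambda\chi_\eta(z)\ne0$ for all $\lambda\in I_\sigma$, $\eta\in S^2$ and $\Re z\ge0$;
\item[(b)] when $I_\sigma$ is unbounded, $\chi_\eta(0)\ne0$ for all $\eta\in S^2$.
\end{itemize}
\end{definition}

Condition (a) is the Penrose condition \cite{Pe}. Condition (b) says that long waves which travel with the tagged particle are screened. For a Rayleigh gas $\sigma=0$, and both hold trivially.

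\begin{remark}\label{rem:hyp}
The hypothesis printed in \cite[Theorem 4.2(II)]{NVW} is uniform exponential decay of the velocity marginal of the fundamental solution. This cannot hold, since the marginal is $\delta(y-w_0\tilde t)$ plus an $L^2$ function. The proof in \cite[Section 6.1]{NVW} assumes instead that $1+\lambda(k)\chi_\eta$ is analytic and has no zeros in a half-plane $\Re z>-\delta_0$ independent of $k$. That implies (a) and (b), by Hurwitz's theorem applied to $1+\lambda\chi_\eta$ and to $\lambda^{-1}+\chi_\eta$.

For Coulombian potentials every nonzero point of $I_\sigma$ is a value $\lambda(k)$, so (a) is exactly the Penrose condition of \cite[Section 6.2]{NVW}. Condition (b) is used there when the dielectric function is taken to be large beyond the Debye length. By Proposition \ref{prop:counter} it cannot be omitted, even for analytic $g$.
\end{remark}

\section{Kinetic limits: main results}\label{sec:results}

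Given a time scale $T$, let $\tilde t=Tt$ and let $\cF(t)=\frac d{dt}V(Tt)$ be the force in macroscopic units. We say that \emph{the kinetic limit holds with coefficients $\Lambda_g,D_g$} if
\begin{equation}\label{limit}
\begin{aligned}
\E[\cF(t)]&\to-\Lambda_g(v)&&\text{for every }t>0,\\
\E\big[(\cF(t_1)+\Lambda_g(v))\otimes(\cF(t_2)+\Lambda_g(v))\big]&\to2D_g(v)\,\delta(t_1-t_2)&&\text{in }\mathcal D'((0,\infty)^2).
\end{aligned}
\end{equation}

\begin{remark}\label{rem:norm}
The factor which converts the force to macroscopic units is suppressed in the statements of \cite{NVW}. We keep their normalization of $D_g$, which integrates the force correlation over positive time lags only. The coefficient of the Dirac mass is then $2D_g$, where \cite{NVW} has $D_g$. The same factor appears in \cite[Theorem 1]{BL}.
\end{remark}

\subsection{Potentials of finite range}

\begin{theorem}\label{thm:finite}
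Let $A=0$, fix $\sigma\ge0$, and let $T=\theta^{-2}$. Assume either
\begin{itemize}
\item[(I)] \textbf{Rayleigh gas:} $\sigma=0$, so that $\Delta_\sigma\equiv1$; or
\item[(II)] \textbf{Interacting particles:} $\sigma>0$, and the medium is stable at coupling $\sigma$.
\end{itemize}
Then, as $\theta\to0$, the kinetic limit holds with
\begin{align}
D_g(v)&=\pi\iint\frac{(k\otimes k)|\hat\Phi(k)|^2\,\delta(k\cdot(v-w))}{|\Delta_\sigma(k,-ik\cdot w)|^2}\,g(w)\,dw\,dk,\label{DBL}\\
\Lambda_g(v)&=-\pi\iint\frac{(k\otimes k)|\hat\Phi(k)|^2\,\delta(k\cdot(v-w))}{|\Delta_\sigma(k,-ik\cdot w)|^2}\,\nabla g(w)\,dw\,dk.\label{LBL}
\end{align}
\end{theorem}

\begin{remark}
Several other works are close to this result. Gaussian Vlasov fluctuation fields at long times were studied by Lancellotti \cite{La}, and the stabilization of pair correlations by Vel\'azquez and Winter \cite{VW}. H\"ofer and Winter \cite{HW} compute the linearized friction in a screened plasma under a uniform Penrose bound. For the harder problem of starting from Newton's equations, see Duerinckx and Saint-Raymond \cite{DS} (intermediate times) and Bodineau and Le Bris \cite{BL} (Rayleigh gas in dimension at least four).
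\end{remark}

\subsection{Coulombian potentials}

Write $a(u)=|u|^{-1}\big(\mathrm{Id}-u\otimes u/|u|^2\big)$ for the Landau kernel.

\begin{theorem}\label{thm:Coulomb}
Let $A>0$. Let $\Phi_\eps(X)=\eps\Phi(X)$ (case $j=0$) or $\Phi_\eps(X)=\Phi(X/\eps)$ (case $j=1$), and let $\tau=T_\eps t$ with $T_\eps=(2\eps^2\log(1/\eps))^{-1}$. Then, as $\eps\to0$, the kinetic limit holds with
\begin{equation}\label{Landau}
D_g(v)=\kappa\pi A^2\int a(v-w)g(w)\,dw,\qquad \Lambda_g(v)=-\kappa\pi A^2\int a(v-w)\nabla g(w)\,dw
\end{equation}
in the following cases.
\begin{itemize}
\item[(I)] \textbf{Rayleigh gas:} $\kappa=2+j$.
\item[(II)] \textbf{Interacting particles,} stable at some coupling $\sigma_0>0$: $\kappa=\frac12+j$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:coul}
The constants printed in \cite[Theorem 4.6]{NVW} are those of the case $j=0$, with $g$ the total distribution $g^++g^-$. In (II) this gives their $\pi A^2/2$. In (I), with $A=1$, it gives their friction term, because
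\[
\int\frac{y}{|y|^3}\otimes\frac{y+u}{|y+u|^3}\,dy=2\pi\nabla^2|u|=2\pi a(u),
\]
as one sees by Fourier transform. Their formula for $D_g$ in (I) is the first integral in \eqref{grazing} below, which diverges logarithmically when $A>0$. It has to be cut off at $s=T_\eps$ and multiplied by $\eps^2T_\eps$, and it then tends to the value in \eqref{Landau}.
\end{remark}

\subsection{Grazing collisions}

Write $B(x)=\int\nabla\Phi(y+x)\otimes\nabla\Phi(y)\,dy$.

\begin{theorem}\label{thm:grazing}
Let $A=0$, let $\Phi_\eps(X)=\eps\Phi(X/\ell_\eps)$ with $0<\ell_\eps\le C$, and let $t=(\eps\ell_\eps)^2\tau$. For $\iota=0$ the kinetic limit holds as $\eps\to0$ with
\begin{equation}\label{grazing}
\begin{aligned}
D_g(v)&=\int_0^\infty ds\int B((w-v)s)\,g(w)\,dw,\\
\Lambda_g(v)&=-\int_0^\infty ds\int B((w-v)s)\,\nabla g(w)\,dw .
\end{aligned}
\end{equation}
The same is true for $\iota=1$ if the medium is stable at some coupling $\sigma_0>0$.
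\end{theorem}

In this regime \cite{NVW} uses the model with $\iota=0$ for both kinds of system, so the last sentence is an addition.

\section{Proofs}\label{sec:proofs}

\subsection{Reduction to a scalar equation}

We drop the index $\eta$ where possible. From now on $*$ denotes convolution on $[0,\infty)$. For $\lambda\in\R$ define
\begin{equation}\label{psi}
\psi+\lambda K*\psi=1,\qquad m=K*\psi,\qquad W(z)=\frac1{1+\lambda\chi(z)} .
\end{equation}
Since $K$ is bounded, iteration gives a unique continuous $\psi$, which grows at most exponentially. For $S>0$ put
\begin{equation}\label{q}
q_S(t_1,t_2)=\frac1S\int_0^{St_1}\!\!\int_0^{St_2}\psi(St_1-s_1)\,\overline{\psi(St_2-s_2)}\,\gamma(s_1-s_2)\,ds_2\,ds_1 .
\end{equation}
Let $\cC(t_1,t_2)$ be the covariance matrix of $V(Tt_1)$ and $V(Tt_2)$.

\begin{lemma}\label{lem:rep}
With $\lambda=\lambda(k)$ in the integrands,
\begin{equation}\label{rep}
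\begin{aligned}
\E[\cF(t)]&=-\theta^2T\int\eta\,\Im m(rTt)\,d\mu,\\
\cC(t_1,t_2)&=\theta^2T\int\eta\otimes\eta\;q_{rT}(t_1,t_2)\,d\mu .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinate $y-v\tilde t$, in which the tagged particle is at the origin, and take the Fourier transform in space. Then $dV/d\tilde t=-\theta\int ik\,\hat\Phi\hat\rho\,dk$. Apply Duhamel's formula to \eqref{model} and integrate in $w$, using
\begin{equation}\label{kernel}
\int e^{-ik\cdot(w-v)\tilde t}\,ik\cdot\nabla g(w)\,dw=-rK(r\tilde t).
\end{equation}
In the time variable $s=r\tilde t$ this gives the usual Volterra equation (cf.\ \cite[Section 3]{MV})
\begin{equation}\label{Volterra}
\hat\rho+\lambda K*\hat\rho=\hat\rho_0-\theta\hat\Phi\,K*1 .
\end{equation}
Here $\rho_0$ is the density of the freely transported noise. It is centered, and
\[
\E\big[\hat\rho_0(k,s_1)\overline{\hat\rho_0(k',s_2)}\big]=\delta(k-k')\gamma(s_1-s_2).
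\]
These are identities between random linear functionals on $L^2(\R^3)$, a space which contains $\nabla\Phi$. At fixed $\tilde t$ the last term of \eqref{Volterra} lies in $L^2$, and the multiplier $\lambda rK(r\tilde t)$ is bounded by $C\tilde t$. So iteration gives a unique solution, which can be computed at fixed $k$.

The mean of \eqref{Volterra} is solved by $\E\hat\rho=-\theta\hat\Phi m$. Thus $\E[\cF(t)]=\theta^2T\int i\eta\,m(rTt)\,d\mu$, and we take the real part. Next, convolve the centered part of \eqref{Volterra} with $\psi$. By \eqref{psi} the result is $1*(\hat\rho-\E\hat\rho)=\psi*\hat\rho_0$. Therefore
\[
V(\tilde t)-\E V(\tilde t)=-\theta\int i\eta\,\hat\Phi(k)\,(\psi*\hat\rho_0)(k,r\tilde t)\,dk,
\]
and the covariance of $\hat\rho_0$ gives the formula for $\cC$.
\end{proof}

The left side of the second line of \eqref{limit} equals
\[
\partial_{t_1}\partial_{t_2}\cC+(\E\cF(t_1)+\Lambda_g)\otimes(\E\cF(t_2)+\Lambda_g),
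\]
and $\partial_{t_1}\partial_{t_2}(t_1\wedge t_2)=\delta(t_1-t_2)$. So in each theorem it suffices to show that
\begin{equation}\label{goal}
\E[\cF(t)]\to-\Lambda_g,\qquad\cC(t_1,t_2)\to2D_g\;t_1\wedge t_2,
\end{equation}
pointwise and boundedly for $t,t_1,t_2\in(0,t_*]$, for every $t_*$.

In the next two lemmas the medium is stable at a fixed coupling, and $I$ is the corresponding interval. Constants do not depend on $\lambda\in I$ or on $\eta$.

\begin{lemma}\label{lem:psi}
We have $|\psi(s)|\le C$ for $s\geq 0$, and $\psi(s)\to W(0)$ as $s\to\infty$. Moreover,
\begin{equation}\label{weak}
\Big|\int_{s_1}^{s_2}\psi(s)\,ds\Big|\le C(1+|\lambda|)^{-1/2}\qquad\text{for }0\le s_1\le s_2\le s_1+1 .
\end{equation}
\end{lemma}

For a Rayleigh gas this is trivial, since $\psi\equiv1$. The general proof is in Section \ref{sec:key}. We first deduce the behaviour of a single mode.

\begin{lemma}\label{lem:mode}
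For $t,t_1,t_2\in(0,t_*]$ we have $|m(St)|+|q_S(t_1,t_2)|\le C\min(1,S)$. If $\eta$ is fixed and $S\to\infty$, then
\[
-\Im m(St)\to\pi\beta\,h_\eta'(0),\qquad q_S(t_1,t_2)\to2\pi\beta\,h_\eta(0)\;t_1\wedge t_2 .
\]
Here $\beta=|W(0)|^2$ if $\lambda$ is fixed, $\beta=1$ if $\lambda\to0$, and $\beta=0$ if $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Substituting $s_2=Sx$ and $s_1=Sx+u$ in \eqref{q}, we have
\begin{align*}
m(St)&=\int_0^{St}\psi(St-u)K(u)\,du,\\
q_S(t_1,t_2)&=\int_0^{t_2}\overline{\psi(S(t_2-x))}\int_{-Sx}^{S(t_1-x)}\psi(S(t_1-x)-u)\,\gamma(u)\,du\,dx .
\end{align*}
The bound follows, because $\psi$ is bounded and $K,\gamma\in L^1\cap L^\infty$.

For fixed $\lambda$, dominated convergence gives $m(St)\to W(0)\chi(0)$, whose imaginary part is $|W(0)|^2\Im\chi(0)$. The inner integral in $q_S$ tends to $W(0)\int_\R\gamma$ for $0<x<t_1$, and to $0$ for $x>t_1$. Now use \eqref{inversion}.

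If $\lambda\to0$, then $|\psi-1|=|\lambda m|\le C|\lambda|$, so the limits are those for $\lambda=0$.

If $\lambda\to\infty$, then $\int_{u_1}^{u_2}\psi(s-u)\varphi(u)\,du\to0$ uniformly in $u_1\le u_2\le s$. This holds for step functions $\varphi$ by \eqref{weak}, and hence for all $\varphi\in L^1$ because $|\psi|\le C$. Take $\varphi=K$ and $\varphi=\gamma$.
\end{proof}

\subsection{Potentials of finite range}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Here $\theta^2T=1$, the measure $\mu$ is finite, and $\lambda(k)$ is fixed. By \eqref{rep}, Lemma \ref{lem:mode} and dominated convergence, \eqref{goal} holds with
\begin{equation}\label{coeff}
D_g=\pi\int\eta\otimes\eta\;h_\eta(0)\,|W(0)|^2\,d\mu,\qquad \Lambda_g=-\pi\int\eta\,h_\eta'(0)\,|W(0)|^2\,d\mu .
\end{equation}
By \eqref{deltas}, \eqref{mu} and \eqref{diel}, these are \eqref{DBL} and \eqref{LBL}.
\end{proof}

\subsection{Coulombian potentials}

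\begin{proof}[Proof of Theorem \ref{thm:Coulomb}]
In \eqref{param} we have $\ell=\eps^j$ and $\alpha=\eps^{1-j}$, so
\[
\sigma=\iota\,\eps^{1+2j},\qquad T=\frac{\eps^{-2-j}}{2\log(1/\eps)},\qquad\theta^2T=\frac1{2\log(1/\eps)} .
\]
For small $\eps$, Lemma \ref{lem:mode} applies with $I=\{0\}$ in case (I) and $I=I_{\sigma_0}$ in case (II). The integrands in \eqref{rep} are bounded by $C\min(1,rT)$. So the regions $r\ge1$ and $r\le\eps^{2+j}$ contribute $O(1/\log(1/\eps))$.

In the remaining region put $r=\eps^x$ with $0<x<2+j$. Then
\[
\theta^2T\,d\mu=\frac1\pi P(\eps^x)^2\,dx\,d\eta,\qquad\lambda=4\pi\iota\,P(\eps^x)\,\eps^{1+2j-2x}.
\]
For each $x$ we have $P(\eps^x)\to A$ and $rT\to\infty$. Moreover $\lambda\to0$ if $x<\kappa$, and $\lambda\to\infty$ if $x>\kappa$; the latter occurs only in case (II). By Lemma \ref{lem:mode} and dominated convergence in $(x,\eta)$, \eqref{goal} holds with
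\[
D_g=\kappa A^2\int_{S^2}\eta\otimes\eta\;h_\eta(0)\,d\eta,\qquad\Lambda_g=-\kappa A^2\int_{S^2}\eta\,h'_\eta(0)\,d\eta .
\]
Integration over the great circle orthogonal to $u$ gives $\int_{S^2}\eta\otimes\eta\,\delta(\eta\cdot u)\,d\eta=\pi a(u)$. With \eqref{deltas} this yields \eqref{Landau}.
\end{proof}

\subsection{Grazing collisions}

\begin{proof}[Proof of Theorem \ref{thm:grazing}]
By \eqref{param}, $\theta=\eps\ell_\eps^{3/2}\to0$, $T=\theta^{-2}$ and $\sigma=\iota\eps\ell_\eps^3\to0$. The proof of Theorem \ref{thm:finite} applies with $\lambda(k)\to0$ for every $k$. It gives \eqref{coeff} with $W=1$.

To identify these coefficients, note that $B(x)=\int k\otimes k\,|\hat\Phi|^2e^{-ik\cdot x}dk$. Hence, by \eqref{kernel},
\begin{align*}
\int B((w-v)s)\,g(w)\,dw&=\int\eta\otimes\eta\;r\gamma_\eta(rs)\,d\mu,\\
\int B((w-v)s)\,\nabla g(w)\,dw&=\int i\eta\,rK_\eta(rs)\,d\mu .
\end{align*}
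Integrate over $s>0$, take real parts and use \eqref{inversion}. This gives \eqref{grazing}.
\end{proof}

\subsection{The uniform bound}\label{sec:key}

We use two classical facts about the half-plane $\Re z>0$. A bounded harmonic function which is continuous up to the boundary is the Poisson integral of its boundary values. The Laplace transforms of functions in $L^2(0,\infty)$ are exactly the holomorphic functions with bounded $L^2$ norms on vertical lines (Paley--Wiener, \cite[Section 19.1 and Theorem 19.2]{Ru}).

\begin{proof}[Proof of Lemma \ref{lem:psi}]
We have $|K_\eta(s)|\le C(1+s)^{-2}$, and $\eta\mapsto K_\eta$ is continuous into $L^1$. So $\chi_\eta(z)$ is jointly continuous. Uniformly in $\eta$, it is $\frac12$-H\"older in $z$, square integrable on the imaginary axis, and tends to $0$ as $|z|\to\infty$. By (a) and compactness, $W$ is bounded, uniformly for $\lambda$ in bounded subsets of $I$. Also
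\begin{equation}\label{large}
x^2\chi(xz)=\int_0^\infty e^{-zs}s\,\gamma(s/x)\,ds\to\frac n{z^2}\qquad(x\to+\infty),
\end{equation}
uniformly in $\eta$ and locally uniformly in $\Re z>0$. By Hurwitz's theorem, $1-n^{-1}x^2\chi$ has a zero for large $x$. Hence $I$ is bounded below.

\medskip\noindent\emph{Step 1: a harmonic majorant.} Let $J(\omega)=\Im W(i\omega)$. We claim that
\begin{equation}\label{J}
\int_\R\frac{|J(\omega)|}{1+|\omega|}\,d\omega\le C,\qquad\int_\R\frac{|J(\omega)|}{1+\omega^2}\,d\omega\le C(1+|\lambda|)^{-1/2}.
\end{equation}
For bounded $\lambda$ this follows from $|J|\le|W-1|\le C|\chi|$ and the Cauchy--Schwarz inequality. We may therefore assume that $I\supset[0,\infty)$ and $\lambda\ge1$.

By (a), $\chi$ omits $(-\infty,0)$. As $\chi$ is an open map, it also omits $0$ in $\Re z>0$. So the principal root $p=\sqrt{\lambda\chi}$ is holomorphic there, continuous up to the boundary, and satisfies $\Re p\ge0$. The function $H=pW=p/(1+p^2)$ is bounded, and
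\[
|\Im W|=\frac{2\,|\Im p|\,\Re p}{|1+p^2|^2}\le\frac{(1+|p|^2)\,\Re p}{|1+p^2|^2}=\Re H .
\]
By \eqref{large} there is $x_0>0$ such that $|x^2\chi(x)-n|\le n/2$ for $x\ge x_0$. For these $x$, Poisson's formula for $\Re H$ gives
\[
\int_\R\frac{|J(\omega)|}{x^2+\omega^2}\,d\omega\le\frac\pi x\,|H(x)|=\frac\pi x\,\frac{\sqrt{\lambda|\chi(x)|}}{|1+\lambda\chi(x)|}\le\frac{C\sqrt\lambda}{x^2+\lambda}.
\]
Taking $x=x_0$ proves the second bound in \eqref{J}. Integrating over $x\ge x_0$ proves the first, because
\[
\int_{x_0}^\infty\frac{dx}{x^2+\omega^2}\ge\frac1{x_0+|\omega|},\qquad\int_0^\infty\frac{\sqrt\lambda\,dx}{x^2+\lambda}=\frac\pi2 .
\]

\noindent\emph{Step 2: small frequencies.} By (a), (b) and compactness, $|1+\lambda\chi(0)|\ge c(1+|\lambda|)$. By H\"older continuity, the same bound with $c/2$ holds at $i\omega$ for $|\omega|\le\omega_0$, where $\omega_0>0$ is independent of $\lambda$ and $\eta$. Thus
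\[
|W(0)|\le\frac C{1+|\lambda|},\qquad|J(\omega)-J(0)|\le\frac{C|\omega|^{1/2}}{1+|\lambda|}\quad(|\omega|\le\omega_0).
\]
Using this for $|\omega|\le\omega_0$ and \eqref{J} elsewhere, we find that $f(\omega)=\frac1\omega\big(J(\omega)-\frac{J(0)}{1+\omega^2}\big)$ satisfies
\begin{equation}\label{f}
\int_\R|f(\omega)|\,d\omega\le C,\qquad\int_\R\frac{|f(\omega)|}{1+|\omega|}\,d\omega\le C(1+|\lambda|)^{-1/2}.
\end{equation}

\noindent\emph{Step 3: Fourier inversion.} We show that
\begin{equation}\label{formula}
\psi(s)=W(0)-iJ(0)e^{-s}+\frac1\pi\int_\R e^{i\omega s}f(\omega)\,d\omega\qquad(s\ge0).
\end{equation}
Since $W$ is bounded and $K\in L^2$, the function $W-1=-\lambda W\chi$ is the Laplace transform of some $R\in L^2(0,\infty)$. The transform of $\psi$ is $W(z)/z$ for large $\Re z$, so $\psi(s)=1+\int_0^sR$. Extend $R$ by zero to $s<0$. Then, in the $L^2$ sense,
\[
\int_\R e^{-i\omega s}\Big(R(s)-\overline{R(-s)}-iJ(0)e^{-|s|}\Big)\,ds=2i\omega f(\omega).
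\]
So the two sides of \eqref{formula} have the same distributional derivative on $s>0$, and they differ by a constant. By the Riemann--Lebesgue lemma the right side tends to $W(0)$. Hence $\psi$ has a limit, which must be $\lim_{x\downarrow0}x\int_0^\infty e^{-xs}\psi(s)\,ds=W(0)$. The constant is therefore zero.

The two bounds of the lemma now follow from \eqref{formula}, Step 2, and the inequality $|\int_{s_1}^{s_2}e^{i\omega s}ds|\le3/(1+|\omega|)$.
\end{proof}

\begin{remark}
Formula \eqref{formula} is a form of the Kramers--Kronig relations. Step 1 borrows an idea from feedback control, where stability for all positive gains is expressed through functions with positive real part; see Brockett and Willems \cite{BW}. Much finer information on the Langmuir modes, for suitable analytic equilibria, is obtained in \cite{BMM,HNR}.
\end{remark}

\appendix

\section{Stable and marginally stable radial media}\label{app}

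Let $g(w)=G(|w|)$, with $G\ge0$ an even Schwartz function. For $v=0$ we have $h_\eta'(u)=-2\pi uG(u)$. For general $v$ this gives
\[
\chi_\eta(z)=\chi^0(z-i\eta\cdot v),\qquad\chi^0(z)=2\pi\int_\R\frac{u^2G(u)}{z^2+u^2}\,du .
\]
In $\Re z>0$ the function $\chi^0$ is real only for real $z$, and it is then positive. Its boundary values $\Gamma(u)=\chi^0(-iu)$ are smooth, with
\[
\Im\Gamma(u)=2\pi^2uG(u),\qquad\Gamma(0)>0,\qquad\chi_\eta(i\omega)=\Gamma(\eta\cdot v-\omega).
\]
So if $G>0$, then $\chi_\eta$ is bounded and omits $(-\infty,0]$. The medium is then stable for every $v$ and every $\sigma$ if $\hat\Phi\ge0$. It is stable for small $\sigma$ if $\hat\Phi$ is bounded below, which is always the case when $A>0$.

Now take
\[
G(u)=(u^2-b^2)^4e^{-u^2},\qquad\text{where }b>0\text{ and }\int_\R u^2(u^2-b^2)^3e^{-u^2}du=0 .
\]
Such a $b$ exists by the intermediate value theorem. Then $\Gamma(\pm b)=0$ and
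\[
\Gamma'(b)=4\pi b\int_\R u^2(u^2-b^2)^2e^{-u^2}du>0 .
\]
The function $\chi_\eta$ still omits $(-\infty,0)$. Thus $g$ is entire and, for $A>0$, condition (a) holds for small $\sigma$. Condition (b) fails if $|v|>b$.

\begin{proposition}\label{prop:counter}
Take this $g$ and $|v|>b$, with the scaling of Theorem \ref{thm:Coulomb}(II) and $j=0$. For every real $0\ne\varphi\in C_c^\infty(0,\infty)$, the total variance of $\int\varphi\cF\,dt$ tends to infinity. Hence \eqref{limit} fails for every choice of coefficients.
\end{proposition}

\begin{proof}
Let $\varphi$ be supported in $(0,t_*]$. By \eqref{rep} the total variance is $\theta^2T\int Q\,d\mu$, where
\[
Q=\iint\varphi'(t_1)\varphi'(t_2)\,q_{S}(t_1,t_2)\,dt_1dt_2,\qquad S=rT .
\]
We have $Q\ge0$, since $\gamma$ is positive definite. So we may keep only the shell $\eps^{13/25}\le r\le2\eps^{13/25}$. For small $\eps$, $\lambda$ is of order $\eps^{-1/25}$ there, and $S\ge\lambda^{22}$.

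Since $\Gamma'(b)>0$, there is $u_\lambda=b+O(1/\lambda)$ with $1+\lambda\Re\Gamma(u_\lambda)=0$. We keep only the directions with $|\eta\cdot v-u_\lambda|\le\lambda^{-4}$. They have area $4\pi\lambda^{-4}/|v|$. For these directions $h_\eta(0)\ge c$, and $|W(0)|\ge c\lambda^3$ because $G$ vanishes to fourth order at $b$.

On the other hand, $|1+\lambda\Gamma(u)|\ge c\lambda^{-3}$ for $|u|\le|v|+1$. Indeed, this modulus is at least $\frac12$ near $0$ and within $c/\lambda$ of $\pm b$, and elsewhere the imaginary part suffices. Hence $J$, $J'$ and $J''$ are $O(\lambda^{11})$ on $[-1,1]$. It follows that $f-\mathbf 1_{|\omega|>1}J/\omega$ has $L^1$ norm and total variation $O(\lambda^{11})$.

Step 1 of Section \ref{sec:key} uses only (a), and \eqref{formula} uses only (a) and $f\in L^1$. Therefore
\[
|\psi(s)-W(0)|\le C+\frac{C\lambda^{11}}{1+s},\qquad\text{so}\qquad\frac1S\int_0^{St_*}|\psi-W(0)|^2\,ds\le C .
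\]
By Young's inequality we can replace $\psi$ by $W(0)$ in \eqref{q}, with an error $O(|W(0)|)$. This gives, uniformly on the modes we kept,
\[
Q=|W(0)|^2\Big(2\pi h_\eta(0)\int\varphi^2\,dt+o(1)\Big)\ge c\lambda^6 .
\]
The total variance is thus at least $c\,\eps^{-2/25}/\log(1/\eps)$.
\end{proof}

\end{document}
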